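\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The optimal rate of mean field approximation\\ in rank-based games with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rank-based game with common noise and an arbitrary bounded monotone reward, which may depend on the position and may be discontinuous. The mean field game has a weak equilibrium. If the reward is $\alpha$-H\"older in the rank, $0\le\alpha\le1$, every equilibrium yields an $O(N^{-(1+\alpha)/2})$-Nash equilibrium of the $N$-player game, and this exponent is optimal for every $\alpha$. For each purely rank-based reward we determine the error up to a constant factor.
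\end{abstract}

\noindent\textbf{Keywords:} mean field games; rank-dependent interaction; common noise; approximate Nash equilibrium; relative entropy.

\section{Introduction}

A solution of a mean field game (MFG) \cite{HMC,LL} supplies strategies for the $N$-player game from which nobody gains much by deviating. In this paper we ask how large the gain is when the players are paid according to their ranks and are exposed to a common noise.

Rank-based MFGs were proposed in \cite{GLL} and treated without common noise in \cite{CL}. The closest work to ours is that of Bayraktar and Zhang \cite{BZ16}. With common noise they obtain an $O(N^{-\alpha/2})$-Nash equilibrium under two hypotheses: the reward is $\alpha$-H\"older in the rank for some $\alpha>0$, and it does not depend on the position, so that the translation invariance of \cite{LW} applies. The same rate is proved for completion-time tournaments in \cite{BCZ}. In \cite{BZ21} the equilibrium for a purely rank-based reward is computed explicitly by means of relative entropy. For discontinuous rewards the approximation can fail altogether in a related stopping contest \cite{NZ}. Errors of order $1/N$ have been obtained in other models, for instance in the trading game of \cite{FB}, but we know of no rate better than $N^{-\alpha/2}$, and of no lower bound, for the present game.

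We remove both hypotheses of \cite{BZ16} and find the optimal rate. For every bounded monotone reward the MFG with common noise has an equilibrium (Theorem~\ref{thm:exist}), and every equilibrium gives an approximate Nash equilibrium with error
\[
O\big(N^{-1/2}\,\omega_R(N^{-1/2})\big),
\]
where $\omega_R$ is the modulus of continuity of the reward in the rank (Theorem~\ref{thm:upper}). Thus the error is $O(N^{-(1+\alpha)/2})$ for $\alpha$-H\"older rewards and $O(N^{-1/2})$ with no continuity at all. For each purely rank-based reward, the error is comparable to the variance of the difference between the actual and the mean field reward (Theorem~\ref{thm:sharp}). It follows that the exponent $(1+\alpha)/2$ cannot be improved for any $\alpha\in[0,1]$, even by other strategies that use only the player's own noise, and we identify the rewards for which the error is of order $1/N$ (Corollary~\ref{cor:rates}).

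The improvement comes from the fact that a deviation is penalized by its relative entropy, which makes the gain quadratic in the error of the reward. The link between quadratic cost and entropy goes back to F\"ollmer \cite{Fol} and was brought to this game in \cite{BZ21}. For existence we follow the scheme of Carmona, Delarue and Lacker \cite{CDL}, with monotonicity replacing their continuity assumptions. As in \cite{CDL}, the equilibrium may involve public randomness beyond the common noise. We exclude this under additional conditions (Proposition~\ref{prop:strong}), but not in general. The $N$-player result does not suffer from this, since the same bound is attained by strategies adapted to the original Brownian motions.

Section~\ref{sec:N} describes the game. Section~\ref{sec:general} solves the MFG and proves the upper bound. Section~\ref{sec:rank} contains the two-sided estimates.

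\section{The $N$-player game}\label{sec:N}

We use the model of \cite{BZ16}. Let $N\ge2$, and let $B_1,\dots,B_N,W$ be independent Brownian motions for a filtration $\mathbb F=(\F_t)_{t\le T}$. A \emph{control} is an $\mathbb F$-progressive process $a$ with $\E\int_0^Ta_t^2dt<\infty$. Player $i$ steers
\[
dX_{i,t}=a_{i,t}dt+\sigma dB_{i,t}+\sigma_0dW_t,\qquad X_{i,0}=0,
\]
where $\sigma>0$ and $\sigma_0\ge0$. Under the profile $\mathbf a=(a_1,\dots,a_N)$ her payoff is
\[
J^N_i(\mathbf a)=\E\Big[R\Big(X_{i,T},\frac1N\sum_{j=1}^N1_{\{X_{j,T}\le X_{i,T}\}}\Big)-\int_0^Tca_{i,t}^2dt\Big],\qquad c>0.
\]
Our only standing assumption is that $R:\R\times[0,1]\to\R$ is bounded, Borel, and non-decreasing in each argument. We call $R$ \emph{purely rank-based} if it does not depend on its first argument. Set
\[
M:=\frac{\sup R-\inf R}{2c\sigma^2},\qquad \omega_R(\delta):=\sup\big\{|R(x,r)-R(x,r')|:x\in\R,\ |r-r'|\le\delta\big\}.
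\]
Let $\mathbf a^i_\beta$ be the profile obtained by replacing $a_i$ with $\beta$. The smallest $\eps$ for which $\mathbf a$ is an $\eps$-Nash equilibrium is
\[
\eps(\mathbf a):=\max_i\sup_\beta\big(J^N_i(\mathbf a^i_\beta)-J^N_i(\mathbf a)\big).
\]
The supremum runs over all controls, so a deviating player observes everything. Allowing processes of infinite cost, as in \cite{BZ16}, does not change it.

Measuring time in units of $T$, space in units of $\sigma\sqrt T$ and payoffs in units of $2c\sigma^2$, and subtracting a constant from $R$, we assume from now on that
\[
T=\sigma=1,\qquad c=\tfrac12,\qquad 0\le R\le M.
\]
We write $Y_i=X_i-\sigma_0W$. The $Y_i$ are ranked in the same order as the $X_i$. We denote by $p_s$ the density of $\mathcal N(0,s)$, by $\gamma$ and $\Gamma$ the standard normal law and its distribution function, and we put $\ell(t):=\sqrt{2M/(1-t)}$. Filtrations are always completed and made right-continuous.

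\section{Mean field approximation for a general reward}\label{sec:general}

We begin with a representative player, whose own noise is $B$ and whose state, net of the common noise, is $Y^a_t=\int_0^ta_sds+B_t$. The public information is a filtration $\mathbb G=(\G_t)\subseteq\mathbb F$ such that
\begin{equation}\label{C}
\begin{gathered}
\text{$\F_t$ and $\G_1$ are conditionally independent given $\G_t$ for every $t$,}\\
\text{and $B$ is a Brownian motion for $(\F_t\vee\G_1)$.}
\end{gathered}
\end{equation}
This holds if $\mathbb G$ is trivial or is the filtration $\mathbb F^W$ of $W$. With $N$ players we require \eqref{C} for $B=(B_1,\dots,B_N)$.

We recall some facts about the relative entropy $H$. For bounded $\phi$ and any event $A$,
\begin{equation}\label{gibbs}
\int\phi\,dQ\le H(Q|P)+\log\int e^\phi dP,\qquad Q(A)\log\Big(1+\frac1{P(A)}\Big)\le H(Q|P)+\log2.
\end{equation}
Moreover, $H(Q|P)$ dominates both $2d_{TV}(P,Q)^2$ (Pinsker's inequality) and $d_H(P,Q)^2:=\int(\sqrt{dP}-\sqrt{dQ})^2$. Finally, if $|Z|\le M$, then
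\begin{equation}\label{cum}
\tfrac12e^{-2M}\Var Z\le\log\E e^Z-\E Z\le\tfrac12e^{2M}\Var Z.
\end{equation}
Indeed, for $u\in[0,1]$ the second derivative of $\log\E e^{uZ}$ is the variance of $Z$ under a measure whose density lies in $[e^{-2M},e^{2M}]$.

Let $\mathcal H\supseteq\G_1$ be any $\sigma$-field such that $B$ is a Brownian motion for $(\F_t\vee\mathcal H)$. Unless we say otherwise, $\mathcal H=\G_1$. For $a$ progressive in this larger filtration, let $Q^a_t$ be the joint law, on $\mathcal H\otimes\mathcal B(C[0,t])$, of the sample point and the path of $Y^a$ on $[0,t]$. Put $Q^a=Q^a_1$. The following estimate is classical \cite{Fol}.

\begin{lemma}\label{lem:ent}
Let $b(t,y)$ be an $\mathcal H$-measurable random field with $|b(t,y)|\le\ell(t)$, and suppose $a_t=b(t,Y^a_t)$. If $t\le1$ and $\E\int_0^t\beta_s^2ds<\infty$, then
\[
H(Q^\beta_t|Q^a_t)\le\frac12\E\int_0^t\big(\beta_s-b(s,Y^\beta_s)\big)^2ds.
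\]
\end{lemma}

\begin{proof}
Let $b=0$ first. If $\int_0^t\beta^2ds$ is bounded, then under the measure $\PP'$ with density $\exp(-\int_0^t\beta dB-\frac12\int_0^t\beta^2ds)$ the process $Y^\beta$ is a Brownian motion independent of $\mathcal H$, and $\PP'=\PP$ on $\mathcal H$. Hence $H(Q^\beta_t|Q^0_t)\le H(\PP|\PP')=\frac12\E\int_0^t\beta^2ds$. Stopping and lower semicontinuity extend this to all $\beta$. For general $b$ and $t<1$, Girsanov's theorem gives $\log(dQ^a_t/dQ^0_t)=\int_0^tb\,dy_s-\frac12\int_0^tb^2ds$. Its $Q^\beta_t$-expectation is $\E\int_0^t(b\beta-\frac12b^2)ds$, and we subtract this from the previous bound. The case $t=1$ follows because $H(Q^\beta_t|Q^a_t)\uparrow H(Q^\beta|Q^a)$.
\end{proof}

In particular, for every control $\beta$, the variable $Y^\beta_t$ has a density conditionally on $\G_1$ when $t>0$. Now let $G:\R\to[0,M]$ be a $\G_1$-measurable random non-decreasing function. It has countably many discontinuities, so $Y^\beta_1$ is a.s.\ a continuity point of $G$. The player maximizes
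\[
J_G(\beta):=\E\Big[G(Y^\beta_1)-\frac12\int_0^1\beta_t^2dt\Big].
\]

\begin{lemma}\label{lem:br}
There are a $\mathbb G$-progressive random field $w$ with $0\le w(t,y)\le\ell(t)$, determined by $\mathbb G$ and $G$, and a control $\bar a_t=w(t,Y^{\bar a}_t)$, adapted to $\mathbb G\vee\mathbb F^B$, such that $H(Q^{\bar a}|Q^0)\le\frac12\E\int_0^1\bar a_t^2dt\le M$ and
\begin{equation}\label{key}
J_G(\bar a)-J_G(\beta)\ge H(Q^\beta|Q^{\bar a})\qquad\text{for every control }\beta.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: public information received in advance.} Fix $m$, and let $t_k=k2^{-m}$ and $g_{2^m}=G$. Going backwards, define
\[
v^m(t,\cdot)=\log\big(p_{t_{k+1}-t}*e^{g_{k+1}}\big)\quad(t_k\le t<t_{k+1}),\qquad g_k=\E[v^m(t_k,\cdot)\,|\,\G_{t_k}],
\]
using regular conditional laws. Put $w^m=v^m_y$ and $V_m=\E v^m(0,0)$. The function $v^m$ is non-decreasing in $y$, takes values in $[0,M]$, and solves $v_t+\frac12v_{yy}+\frac12v_y^2=0$ between grid points.

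Suppose $g(y)+y^2/(2u)$ is convex, with no condition on $g$ if $u=0$. Completing the square shows that $e^{y^2/(2(u+s))}(p_s*e^g)(y)$ is a mixture of log-convex functions, hence log-convex. Conditional expectations preserve convexity, so $v^m(t,y)+y^2/(2(1-t))$ is convex in $y$. Therefore $M\ge hw^m-h^2/(2(1-t))$ for all $h>0$. Taking $h=(1-t)w^m$, we see that $b=w^m$ satisfies
\begin{equation}\label{drift}
0\le b(t,y)\le\ell(t),\qquad y\mapsto b(t,y)+\frac y{1-t}\ \text{ is non-decreasing and right-continuous.}
\end{equation}
For any such $b$, the equation $dY=b(t,Y)dt+dB$, $Y_0=0$, has a solution that is a non-anticipative measurable function of $(b,B)$. Indeed, with $Y_t=B_t+(1-t)\zeta_t$ it reads
\[
\zeta_t=\int_0^t\frac{b(s,B_s+(1-s)\zeta_s)+\zeta_s}{1-s}\,ds.
\]
The integrand is non-decreasing and right-continuous in $\zeta_s$. So the Picard iterates started from $(1-t)^{-1}\int_0^t\ell\,ds$ are non-negative and decrease to a solution. It extends to $t=1$ since $\ell$ is integrable. Let $Y^m$ be the solution for $b=w^m$, and $a^m_t=w^m(t,Y^m_t)$.

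Let $\beta$ be progressive for the filtration $\mathbb F^m$ equal to $\F_t\vee\G_{t_{k+1}}$ on $[t_k,t_{k+1})$. Then $Y^\beta_{t_k}$ is $\F_{t_k}$-measurable, so $\E v^m(t_k,Y^\beta_{t_k})=\E g_k(Y^\beta_{t_k})$ by \eqref{C}. If $t<1$ and $\E\int_0^t\beta^2ds<\infty$, It\^o's formula on each grid interval gives
\[
\E\Big[v^m(t,Y^\beta_t)-\frac12\int_0^t\beta_s^2ds\Big]=V_m-\frac12\E\int_0^t\big(\beta_s-w^m(s,Y^\beta_s)\big)^2ds.
\]
Taking $\beta=a^m$ shows that $\frac12\E\int_0^1(a^m_t)^2dt\le M$. For $\beta$ of finite cost we may let $t\uparrow1$, because $Y^\beta_1$ is a continuity point of $G$. This yields
\begin{equation}\label{ident}
J_G(\beta)=V_m-\frac12\E\int_0^1\big(\beta_t-w^m(t,Y^\beta_t)\big)^2dt.
\end{equation}

\emph{Step 2: the limit.} For $m'>m$ the process $a^{m'}$ is $\mathbb F^m$-progressive and $J_G(a^{m'})=V_{m'}$. Hence
\begin{equation}\label{cauchy}
V_m-V_{m'}=\frac12\E\int_0^1(w^{m'}-w^m)^2(t,Y^{m'}_t)\,dt,
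\end{equation}
and $V_m$ decreases to a limit $V\ge0$. By Lemma~\ref{lem:ent}, $H(Q^0_t|Q^{a^{m'}}_t)\le\frac12\int_0^t\ell^2ds$ for $t<1$, uniformly in $m'$. So \eqref{cauchy} and the second inequality in \eqref{gibbs} show that $(w^m)$ is Cauchy in measure for $p_t(y)\,dy\,dt\,d\PP$. Pass to an a.e.\ convergent subsequence, and let $w$ be the right-continuous version in $y$ of its upper limit. Then $w$ satisfies \eqref{drift}, and it is $\mathbb G$-progressive because $\mathbb G$ is right-continuous. Let $\bar Y$ be the corresponding solution and $\bar a_t=w(t,\bar Y_t)$. Fatou's lemma in \eqref{ident} gives, for every control $\beta$,
\begin{equation}\label{fatou}
J_G(\beta)\le V-\frac12\E\int_0^1\big(\beta_t-w(t,Y^\beta_t)\big)^2dt.
\end{equation}

Fix $t<1$. By Lemma~\ref{lem:ent} and bounded convergence, $H(Q^{\bar a}_t|Q^{a^{m'}}_t)\to0$ along the subsequence, so these laws converge in total variation. Thus $\frac12\E\int_0^t\bar a_s^2ds\le M$, and by \eqref{cauchy},
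\[
\frac12\E\int_0^t(w-w^m)^2(s,\bar Y_s)\,ds\le V_m-V.
\]
Letting $t\uparrow1$ and using \eqref{ident}, we find that $\bar a$ is a control with $J_G(\bar a)\ge V$. The entropy bounds now follow from \eqref{fatou} and Lemma~\ref{lem:ent}.
\end{proof}

We call $\bar a$ the \emph{best response} to $G$. If $G$ is deterministic, then $w=\partial_y\log(p_{1-t}*e^G)$ is the Cole--Hopf feedback of \cite{BZ16}. In that case the optimal value from $(t,y)$ is $\log(p_{1-t}*e^G)(y)$, and by Girsanov's theorem the law of $Y^{\bar a}$ has density $e^{G(y_1)}/\int e^Gd\gamma$ with respect to Wiener measure.

\subsection{Existence of a Nash equilibrium}

\begin{definition}
Let $\mathbb G$ satisfy \eqref{C}, let $W$ be $\mathbb G$-adapted, and let $F$ be a $\G_1$-measurable random distribution function. Put $G_F(y):=R(y+\sigma_0W_1,F(y))$, let $\bar a$ be the best response to $G_F$, and let $\Phi(F)$ be the conditional distribution function of $Y^{\bar a}_1$ given $\G_1$. We call $F$ a \emph{$\delta$-equilibrium} if $\E\|\Phi(F)-F\|_\infty^2\le\delta^2$, and an \emph{equilibrium} if $\Phi(F)=F$. It is \emph{strong} if $\mathbb G=\mathbb F^W$.
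\end{definition}

In terms of $X=Y+\sigma_0W$, the terminal distribution function of the population is $F(\cdot-\sigma_0W_1)$. So a strong equilibrium is an equilibrium measure in the sense of \cite[Section 4]{BZ16}.

\begin{theorem}\label{thm:exist}
\begin{itemize}
\item[(i)] For every $\delta>0$ there is a strong $\delta$-equilibrium.
\item[(ii)] On a suitable filtered probability space there is an equilibrium.
\item[(iii)] If $\sigma_0=0$ or $R$ is purely rank-based, there is a deterministic equilibrium.
\end{itemize}
\end{theorem}

\begin{proof}
Conditionally on $\G_1$, the drift of a best response is a deterministic function between $0$ and $\ell$. Let $I$ be a non-degenerate compact interval with left half $I'$, and choose $t<1$ with $\int_t^1\ell\,ds\le|I|/2$. Then $Y^{\bar a}_t+B_1-B_t\in I'$ implies $Y^{\bar a}_1\in I$. By Lemma~\ref{lem:ent} with $b=w1_{[0,t]}$ and $\beta=0$, together with \eqref{gibbs}, the conditional probability of this event is at least a constant $c_I>0$ depending only on $I$ and $M$. Hence the conditional distribution function of $Y^{\bar a}_1$ belongs to the set $\mathcal K$ of distribution functions $F$ that give mass at least $c_I$ to each $I$ and satisfy $\Gamma(\cdot-2\sqrt{2M})\le F\le\Gamma$. This set is convex, and compact for weak convergence.

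Suppose $y_k\to y$, $z_k\to z$, and $F_k\to F$ in $\mathcal K$. Since $F$ is strictly increasing, for each $u>0$ we eventually have $F(y-u)\le F_k(y_k)\le F(y+u)$. By monotonicity of $R$,
\begin{equation}\label{cont}
R(y_k+z_k,F_k(y_k))\to R(y+z,F(y))\quad\text{if $R(\cdot+z,F(\cdot))$ is continuous at $y$.}
\end{equation}

(i) Let $1/h$ be an integer. Round each increment $W_{kh}-W_{(k-1)h}$ down to a point $\xi_k\in h^2\mathbb Z$, and put $\tilde W=\sum_k\xi_k\in[W_1-h,W_1]$. The filtrations $\tilde\G_t=\sigma(\xi_k:kh\le t)$ and $\tilde\F_t=\F^B_t\vee\F^W_{h\lfloor t/h\rfloor}$ satisfy \eqref{C}. For a $\tilde\G_1$-measurable $F$ with values in $\mathcal K$, let $\tilde G(y)=R(y+\sigma_0\tilde W,F(y))$. Let $\tilde a$ be the best response to $\tilde G$ for these filtrations, and $\tilde\Phi(F)$ the conditional distribution function of $Y^{\tilde a}_1$. As $\tilde\G_1$ is generated by countably many atoms, $\tilde\Phi$ maps a countable product of copies of $\mathcal K$ into itself.

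This map is continuous. If $F_k\to F$, then $\tilde G_k\to\tilde G$ a.e.\ by \eqref{cont}. By \eqref{key} and the optimality of $\tilde a_k$ for $\tilde G_k$,
\[
H(Q^{\tilde a_k}|Q^{\tilde a})\le J_{\tilde G}(\tilde a)-J_{\tilde G}(\tilde a_k)\le\E|\tilde G-\tilde G_k|(Y^{\tilde a}_1)+\E|\tilde G-\tilde G_k|(Y^{\tilde a_k}_1).
\]
The right side tends to zero by \eqref{gibbs}, since all these laws have entropy at most $M$ relative to $Q^0$. The Schauder--Tychonoff theorem now gives a fixed point $F$.

Let $\bar a$ be the best response to $G_F$ for $\mathbb G=\mathbb F^W$. Put $\eta_h=\sigma_0h+\int_{1-h}^1\ell\,dt$ and $\beta_t=\bar a_{t-h}1_{\{t>h\}}+\eta_h$. Then $\beta$ is $(\tilde\F_t)$-progressive and $Y^\beta_1\ge Y^{\bar a}_1+\sigma_0h$, so $\tilde G(Y^\beta_1)\ge G_F(Y^{\bar a}_1)$. Since $\tilde G\le G_F$,
\[
J_{G_F}(\tilde a)\ge J_{\tilde G}(\tilde a)\ge J_{\tilde G}(\beta)\ge J_{G_F}(\bar a)-2\sqrt{2M}\,\eta_h-\tfrac12\eta_h^2.
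\]
The conditional distribution function of $Y^{\tilde a}_1$ given $W$ is $F$. So \eqref{key} and Pinsker's inequality give $\E\|\Phi(F)-F\|_\infty^2\le\sqrt{2M}\,\eta_h+\eta_h^2/4$, which tends to zero with $h$.

(ii) Let $F^m$ be the strong $1/m$-equilibria just constructed, with best responses $a^m$ and payoff functionals $J^m$. The processes $A^m=\int_0^\cdot a^m_tdt$ take values in the compact set of paths with $A_0=0$ and $0\le\dot A\le\ell$. Let $\nu^m$ be the conditional law of $(B,A^m)$ given $W$. The laws of $(W,F^m,\nu^m,B,A^m)$ are tight. By Skorokhod's theorem we may assume that copies of these variables converge a.s., along a subsequence, to some $(W,F,\nu,B,A)$. Then $\nu$ is the conditional law of $(B,A)$ given $(W,F,\nu)$, and $F$ is the distribution function of $B_1+A_1$ under $\nu$.

Write a superscript $t$ for stopping at time $t$, and let $\nu^t$ be the image of $\nu$ under stopping. Let $\G_t$ be generated by $(W^t,\nu^t)$, and $\F_t$ by $(W^t,\nu^t,B^t,A^t)$. Before the limit, $(\nu^m)^t$ is $\F^W_t$-measurable. As independence passes to weak limits, $(W,B)$ is an $\mathbb F$-Brownian motion and $B$ is a Brownian motion for $(\F_t\vee\G_1)$. The conditional law of $(B^t,A^t)$ given $\G_1$ is $\nu^t$, which is $\G_t$-measurable. Thus \eqref{C} holds.

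Put $a=\dot A$. By lower semicontinuity of the cost, $a$ is a control, and by \eqref{cont}, $J_{G_F}(a)\ge\limsup J^m(a^m)$. Let $\beta$ be a step process whose value on each interval $(s,s']$ of a fixed partition is a bounded continuous function of $(W^s,\nu^s,B^s)$. The same formula defines a control $\beta^m$ in the $m$-th problem, and \eqref{cont} gives
\[
J_{G_F}(\beta)=\lim J^m(\beta^m)\le\limsup J^m(a^m)\le J_{G_F}(a).
\]
Such $\beta$ are dense in $L^2(dt\,d\PP)$ among the $\mathbb G\vee\mathbb F^B$-progressive controls. Also $J_{G_F}$ is continuous on controls for this norm, since $Y^\beta_1$ is a.s.\ a continuity point of $G_F$. Hence $J_{G_F}(a)\ge J_{G_F}(\bar a)$. By \eqref{key}, $Q^a=Q^{\bar a}$, which means that $\Phi(F)=F$.

(iii) Here $G_F$ does not involve $W$, so the fixed point argument in (i) applies with the trivial filtration in place of $(\tilde\G_t)$.
\end{proof}

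For purely rank-based rewards, part (iii) is known, and the deterministic equilibrium is unique and explicit \cite[Section 3]{BZ21}.

\subsection{Uniqueness and strong equilibria}

The Yamada--Watanabe argument of \cite{CDL} gives strong equilibria without translation invariance. For a law $\mu$ with distribution function $F_\mu$, let $R_\mu(x)=R(x,F_\mu(x))$. Condition (a) below is the monotonicity condition of \cite[Section 3.2]{BZ16}.

\begin{proposition}\label{prop:strong}
There is exactly one strong equilibrium if either
\begin{itemize}
\item[(a)] $\int(R_\mu-R_{\mu'})\,d(\mu-\mu')\le0$ for all absolutely continuous $\mu,\mu'$; or
\item[(b)] $R$ is Lipschitz in the rank with a constant $L<4$ (that is, $L<8c\sigma^2$ in the original units).
\end{itemize}
\end{proposition}

\begin{proof}
Let $F^1,F^2$ be equilibria, each either strong or constructed as in Theorem~\ref{thm:exist}(ii), and let $\mu^1,\mu^2$ be the corresponding random laws. Couple their public filtrations $\mathbb G^1,\mathbb G^2$ to be conditionally independent given $W$. Add an independent $B$, and let $\mathbb F=\mathbb G^1\vee\mathbb G^2\vee\mathbb F^B$. For bounded $\G^2_t$-measurable $\xi$ we have $\E[\xi|\G^1_1]=\E[\xi|W]=\E[\xi|\F^W_t]$. So \eqref{C} holds for $\mathbb G^1$, and likewise for $\mathbb G^2$. Apply \eqref{key} with $\mathcal H=\G^1_1\vee\G^2_1$ to each best response against the other, and add:
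\[
4\,\E\, d_{TV}(\mu^1,\mu^2)^2\le\E\int(G_{F^1}-G_{F^2})\,d(\mu^1-\mu^2).
\]
Under (a) the right side is at most zero. Under (b) the oscillation of $G_{F^1}-G_{F^2}$ is at most $L(\sup(F^1-F^2)+\sup(F^2-F^1))\le Ld_{TV}(\mu^1,\mu^2)$, so the right side is at most $L\,\E\,d_{TV}(\mu^1,\mu^2)^2$. In both cases $F^1=F^2$, which proves uniqueness.

Applied to two copies of the equilibrium $F$ of Theorem~\ref{thm:exist}(ii), this shows that $F$ is a function of $W$. The best responses to $G_F$ for $\mathbb G$ and for $\mathbb F^W$ then maximize the same functional, so by \eqref{key} they have the same conditional law. Hence $F$ is a strong equilibrium.
\end{proof}

\subsection{Approximate Nash equilibrium of the $N$-player game}

Given a $\delta$-equilibrium $F$, let $\bar a_i$ be the best response to $G_F$ driven by $B_i$. Thus $\bar a_{i,t}=w(t,X_{i,t}-\sigma_0W_t)$ uses only the player's own state and the public information. If the equilibrium lives on another probability space, we adjoin independent $B_1,\dots,B_N$ to that space.

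\begin{theorem}\label{thm:upper}
Let $F$ be an equilibrium, or more generally a $\delta$-equilibrium with $\delta\le N^{-1/2}$. Then
\[
\eps(\bar{\mathbf a})\le12Me^{2M}\,N^{-1/2}\,\omega_R(N^{-1/2}).
\]
In particular, $\eps(\bar{\mathbf a})=O(N^{-(1+\alpha)/2})$ if $R$ is $\alpha$-H\"older in the rank, uniformly in the position, and $\eps(\bar{\mathbf a})=O(N^{-1/2})$ for every $R$. For every $R$ and $N$, the bound is achieved by a profile in which the control of player $i$ is adapted to $(B_i,W)$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Theorem~\ref{thm:exist}(i). To prove the first, it suffices to consider player $1$. Put $G=G_F$ and $\mathcal H=\G_1\vee\sigma(B_2,\dots,B_N)$, and define the $\mathcal H$-measurable function
\[
\Delta(y)=R\Big(y+\sigma_0W_1,\frac1N+\frac1N\sum_{j\ge2}1_{\{Y_{j,1}\le y\}}\Big)-G(y).
\]
For every control $\beta$ we have $J^N_1(\bar{\mathbf a}^1_\beta)=J_G(\beta)+\E\Delta(Y^\beta_1)$. Let $Z=\Delta(Y^{\bar a_1}_1)$. By \eqref{key} and \eqref{gibbs},
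\[
J^N_1(\bar{\mathbf a}^1_\beta)-J^N_1(\bar{\mathbf a})\le\E\Delta(Y^\beta_1)-H(Q^\beta|Q^{\bar a_1})-\E Z\le\log\E e^Z-\E Z.
\]
So \eqref{cum} gives
\begin{equation}\label{var}
\eps(\bar{\mathbf a})\le\tfrac12e^{2M}\Var Z.
\end{equation}
Note that \eqref{var} holds whenever all players use the best response to a common $G$.

The function $\hat F=\Phi(F)$ is continuous and strictly increasing. The variables $U_j=\hat F(Y_{j,1})$ are i.i.d.\ uniform and independent of $\G_1$. Put
\[
x(r)=\hat F^{-1}(r)+\sigma_0W_1,\qquad S(r)=\frac1N+\frac1N\sum_{j\ge2}1_{\{U_j\le r\}},\qquad\eta=\sup_r|S(r)-r|+\|F-\hat F\|_\infty.
\]
Then $Z=R(x(U_1),S(U_1))-R(x(U_1),F(\hat F^{-1}(U_1)))$. The two rank arguments are within $\eta$ of each other and of $U_1$. In particular, $|Z|\le\omega_R(\eta)$.

Let $\phi(r)=R(x(r),r)$ on $(0,1)$, with $\phi=0$ on $(-\infty,0]$ and $\phi=M$ on $[1,\infty)$. Since $R$ is non-decreasing in both arguments, $|Z|\le\phi(U_1+\eta)-\phi(U_1-\eta)$. The pair $(\phi,\eta)$ is independent of $U_1$, and $\int_\R(\phi(r+\eta)-\phi(r-\eta))dr=2M\eta$. By subadditivity of $\omega_R$,
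\[
\E Z^2\le2M\,\E[\eta\,\omega_R(\eta)]\le2M\,\omega_R(N^{-1/2})\,\E\big[\eta+\sqrt N\eta^2\big].
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} states that the uniform error of the empirical distribution function of $n$ samples exceeds $u$ with probability at most $2e^{-2nu^2}$. Its second moment is therefore at most $1/n$. With $n=N-1$ we get $(\E\eta^2)^{1/2}\le N^{-1}+\sqrt n/N+\delta\le3N^{-1/2}$. Hence $\E Z^2\le24MN^{-1/2}\omega_R(N^{-1/2})$, and \eqref{var} completes the proof.
\end{proof}

\begin{remark}
The bound holds unchanged in the original units, since $\eps$ and $\omega_R$ scale in the same way. We have not tried to optimize its dependence on $M$.
\end{remark}

\section{The exact rate when the reward is purely rank-based}\label{sec:rank}

In this section $R=R(r)$ and $\sigma_0\ge0$ is arbitrary. A profile is \emph{private} if each $a_i$ is progressive for the filtration of $B_i$. Let $\eps_N=\eps(\bar{\mathbf a})$, where $\bar{\mathbf a}$ is the private profile given by the deterministic equilibrium. This is the profile used in \cite[Section 4]{BZ16}. Let $\eps_N^*\le\eps_N$ be the infimum of $\eps(\mathbf a)$ over all private profiles, symmetric or not. We write $\lesssim$ and $\asymp$ for inequalities up to positive constants that depend only on $M$.

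Take $N$ independent uniform variables. Let $U$ be the first, and $K\in\{1,\dots,N\}$ its rank. Define $R_N(r)=\E[R(K/N)|U=r]$ and
\[
\mathcal V_N=\E\Var\big(R(K/N)\,|\,U\big),\qquad\mathcal D_N=\Var\big(R(K/N)-R(U)\big)=\mathcal V_N+\Var\big(R_N(U)-R(U)\big).
\]
Put $n=N-1$ and $\rho_k=R((k+1)/N)$. If $S$ is binomial with parameters $(n,r)$, then $R_N(r)=\E\rho_S$ and $\Cov(\rho_S,S)=r(1-r)R_N'(r)$. Hence
\begin{equation}\label{psi}
\psi(r):=\frac{r(1-r)R_N'(r)^2}n=\frac{\Cov(\rho_S,S)^2}{\Var S}\le\Var\rho_S\le M^2.
\end{equation}
Because $R$ is monotone, the inequality $\psi\le\Var\rho_S$ can be reversed on average.

\begin{lemma}\label{lem:beta}
We have $\int_0^1\psi\,dr\le\mathcal V_N\le2\int_0^1\psi\,dr$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{psi}. Write $\rho_S=\rho_0+\sum_{k<n}\theta_k1_{\{S>k\}}$ with $\theta_k=\rho_{k+1}-\rho_k\ge0$. We have $\PP(S>k)=\PP(\zeta_k\le r)$, where $\zeta_k$ has the Beta$(k+1,n-k)$ law, with density $f_k$ and mean $r_k=(k+1)/N$. Thus $R_N'=\sum_k\theta_kf_k$. Let $k\le l$, and let $\zeta_l'$ be a copy of $\zeta_l$ independent of $\zeta_k$. Then
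\[
\int_0^1\Cov(1_{\{S>k\}},1_{\{S>l\}})\,dr=\int_0^1\PP(\zeta_l'\le r<\zeta_k)\,dr=\E(\zeta_k-\zeta'_l)^+.
\]
Since $(r(1-r)f_k)'=N(r_k-r)f_k$,
\[
r(1-r)f_k(r)=N\,\E[(\zeta_k-r_k)1_{\{\zeta_k>r\}}]=N\,\E[(r_k-\zeta_k)1_{\{\zeta_k<r\}}].
\]
Use the first form for $f_k$ and the second for $f_l$, and add:
\[
2\int_0^1r(1-r)f_kf_l\,dr=N\,\E\big[(\zeta_k-\zeta_l'+r_l-r_k)1_{\{\zeta_k>\zeta_l'\}}\big]\ge N\,\E(\zeta_k-\zeta_l')^+.
\]
Multiplying by $\theta_k\theta_l\ge0$ and summing over all pairs gives $N\mathcal V_N\le2\int_0^1r(1-r)R_N'^2dr$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every purely rank-based reward and every $N\ge2$,
\[
\eps_N\asymp\mathcal D_N\qquad\text{and}\qquad\eps_N^*\asymp\mathcal V_N.
\]
\end{theorem}

\begin{proof}
For the mean field profile, the variable $Z$ in \eqref{var} has the law of $R(K/N)-R(U)$, so $\eps_N\lesssim\mathcal D_N$. Next, $R_N$ is itself non-decreasing with values in $[0,M]$. If the players use the deterministic equilibrium for $R_N$, then $Z$ has the law of $R(K/N)-R_N(U)$, so $\eps_N^*\lesssim\mathcal V_N$.

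For the lower bounds, fix a private profile $\mathbf a$ and put $\eps=\eps(\mathbf a)$. We show in Steps 1--5 that $\mathcal V_N\lesssim\eps$. The idea is to let player $1$ look at her opponents once, at a well-chosen time.

\emph{Step 1: comparison with Wiener measure.} Let $P_j$ be the law of $Y_j$, and $F_j$ the (continuous) distribution function of $Y_{j,1}$. Put $S_i(y)=\sum_{j\ne i}1_{\{Y_{j,1}\le y\}}$ and $g_i(y)=\E\rho_{S_i(y)}$. A private control $\beta$ earns player $j$ exactly $J_{g_j}(\beta)$. Let $P_j^*$ be the law of her state under the best response to $g_j$. By \eqref{key},
\begin{equation}\label{hell}
d_H(P_j,P^*_j)^2\le H(P_j|P^*_j)\le\eps.
\end{equation}
The density of $P^*_j$ with respect to Wiener measure $P^0$ lies in $[e^{-M},e^M]$. By the triangle inequality in $L^2$, every path functional $0\le\phi\le1$ therefore satisfies
\begin{equation}\label{comp}
\tfrac12e^{-M}\int\phi\,dP^0-\eps\le\int\phi\,dP_j\le2e^M\int\phi\,dP^0+2\eps.
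\end{equation}
For $j\ge2$ let $\kappa_j(y)=\E[\rho_{S'+1}-\rho_{S'}]\ge0$, where $S'=\sum_{k\ne1,j}1_{\{Y_{k,1}\le y\}}$. By independence,
\begin{equation}\label{proj}
\E[\rho_{S_1(y)}|B_j]=g_1(y)+\kappa_j(y)\big(1_{\{Y_{j,1}\le y\}}-F_j(y)\big),\qquad g_1-g_j=\kappa_j(F_j-F_1).
\end{equation}

\emph{Step 2: the deviation.} Let $a^*$ be the best response of player $1$ to $g_1$, with state $Y$. Let $\tau$ be the first of the times $t_k=1-4^{-k}$, $k\ge1$, at which $|Y_{t_k}|\le2^k$. Since $Y$ has bounded paths, $\tau<1$ a.s. Put
\[
D_t(y)=\E\big[\rho_{S_1(y)}\,\big|\,B_{j,u}:j\ge2,\ u\le t\big]-g_1(y).
\]
Player $1$ uses $a^*$ until $\tau$, and then the optimal feedback for the terminal reward $g_1+D_\tau$, which is non-decreasing with values in $[0,M]$. Let $\mathcal I$ be the information in $B_1,\dots,B_N$ up to time $\tau$. Given $\mathcal I$, her remaining payoff is $\log(p_{1-\tau}*e^{g_1+D_\tau})(Y_\tau)$. Keeping $a^*$ would give $\log(p_{1-\tau}*e^{g_1})(Y_\tau)+\E[D_\tau(Y_1)|\mathcal I]$. The difference is
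\[
\log\E\big[e^{D_\tau(Y_1)}|\mathcal I\big]-\E[D_\tau(Y_1)|\mathcal I].
\]
Since $a^*$ earns at least as much as $a_1$, \eqref{cum} yields
\begin{equation}\label{snap}
\E\big(D_\tau(Y_1)-D_\tau(Y')\big)^2\lesssim\eps.
\end{equation}
Here $Y'$ is the endpoint of a second, conditionally independent, continuation of $Y$ from time $\tau$. The triple $(\tau,Y_1,Y')$ is independent of $B_2,\dots,B_N$.

\emph{Step 3: good triples.} Fix $\lambda\ge1$, depending only on $M$, with $2\Gamma(-\lambda)\le e^{-2M}/128$. Call $(t,y,y')$ \emph{good} if $s=\sqrt{1-t}$ satisfies
\[
s\le\tfrac12,\qquad\tfrac12\le s(1+|y|)\le\tfrac52,\qquad3\lambda s\le y'-y\le4\lambda s.
\]
We claim that, given $Y_1=y$, the triple $(\tau,y,Y')$ is good with probability $\gtrsim1$, uniformly in $y$.

Under $P_1^*$, the process $\chi_t=Y_t-tY_1$ is a Brownian bridge independent of $Y_1$. Let $q>0$ be the probability that $\sup|\chi|\le1$, and suppose this event occurs. If $\tau=t_k$, then $s=2^{-k}$ and $\frac34|y|-1\le|Y_{t_k}|\le2^k$, so $s|y|\le2$. Moreover, either $k=1$ or $2^{k-1}<|Y_{t_{k-1}}|\le1+|y|$. Thus the first two conditions hold. For given $y$ they leave at most three values of $k$, and $\Var\chi_{t_k}\le4^{-k}$. By Chebyshev's inequality, with probability at least $q/2$ we have in addition $|\chi_\tau|\le s\sqrt{6/q}$, and then $|Y_\tau-y|\le s(\sqrt{6/q}+2)$. Given the path $Y$, the density of $Y'$ is at least $e^{-M}p_{s^2}(\cdot-Y_\tau)$. The claim follows.

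\emph{Step 4: what is learned from one opponent.} Let $(t,y,y')$ be good, and put $\pi(y)=\Gamma(-|y|)$. Consider
\[
I_1=y+\lambda s[-2,-1],\qquad I_2=y+\lambda s[1,2],\qquad I_3=y+\lambda s[5,6].
\]
These intervals lie to the left of $y$, between $y$ and $y'$, and to the right of $y'$, at distance at least $\lambda s$ from both points. For $z$ in any of them, $z^2/t-y^2\lesssim1$, because $s(1+|y|)\le5/2$. Hence
\[
q_k:=\int_{I_k}p_t(z)\,dz\gtrsim s\,p_1(y)\gtrsim\frac{p_1(y)}{1+|y|}\gtrsim\pi(y).
\]
Choose $C_1\ge4e^M$, depending only on $M$, so large that $\eps\le e^{-M}q_k/128$ whenever $y$ belongs to
\[
\mathcal Y:=\{y:\pi(y)\ge C_1\eps\}.
\]
Note that $\gamma(\mathcal Y^c)\le2C_1\eps$. For $y\in\mathcal Y$ and $j\ge2$, \eqref{comp} and the choice of $\lambda$ give
\[
\PP(Y_{j,t}\in I_k)\ge\tfrac14e^{-M}q_k,\qquad\PP\big(Y_{j,t}\in I_k,\ |Y_{j,1}-Y_{j,t}|\ge\lambda s\big)\le\tfrac1{32}e^{-M}q_k.
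\]
By \eqref{proj}, the projection $\E[D_t(y)-D_t(y')|B_j]$ equals, up to an additive constant,
\[
Z_j=\kappa\,\PP(Y_{j,1}\le y\,|\,\F^{B_j}_t)-\kappa'\,\PP(Y_{j,1}\le y'\,|\,\F^{B_j}_t),\qquad\kappa=\kappa_j(y),\quad\kappa'=\kappa_j(y').
\]
The averages $z_k=\E[Z_j|Y_{j,t}\in I_k]$, $k=1,2,3$, are within $(\kappa+\kappa')/8$ of $\kappa-\kappa'$, $-\kappa'$ and $0$, respectively. Therefore $z_1-2z_2+z_3\ge\kappa/2$, and $|z_k-\E Z_j|\ge\kappa/8$ for some $k$. It follows that $\Var Z_j\gtrsim\kappa_j(y)^2\pi(y)$. The centered projections are orthogonal, so
\[
\E\big(D_t(y)-D_t(y')\big)^2\ge\sum_{j\ge2}\Var Z_j\gtrsim\pi(y)\sum_{j\ge2}\kappa_j(y)^2.
\]
Together with \eqref{snap} and Step 3, this proves
\begin{equation}\label{kappa}
\int_{\mathcal Y}\pi\sum_{j\ge2}\kappa_j^2\,d\gamma\lesssim\eps.
\end{equation}

\emph{Step 5: comparison with the binomial law.} Let $\bar F=n^{-1}\sum_{j\ge2}F_j$. On $\mathcal Y$, \eqref{comp} gives $F_j\asymp\Gamma$ and $1-F_j\asymp1-\Gamma$ for all $j$. Consequently, on $\mathcal Y$,
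\[
F_j(1-F_j)\asymp\bar F(1-\bar F)\asymp\pi,\qquad(F_j-F_1)^2\lesssim\pi\,d_H(P_1,P_j)^2\lesssim\pi.
\]
By \eqref{proj} and \eqref{kappa}, $\sum_j\int(g_1-g_j)^2d\gamma\lesssim\eps+nM^2\gamma(\mathcal Y^c)\lesssim n\eps$. The explicit densities of $P_1^*,P_j^*$ and \eqref{cum} give $H(P_1^*|P_j^*)\lesssim\int(g_1-g_j)^2d\gamma$. With \eqref{hell} we get $\sum_jd_H(P_1,P_j)^2\lesssim n\eps$, and hence
\[
\sum_{j\ge2}(F_j-\bar F)^2\le\sum_{j\ge2}(F_j-F_1)^2\lesssim n\eps\pi\quad\text{on }\mathcal Y.
\]
Ehm's theorem \cite{Ehm} states that a sum of $n$ independent Bernoulli variables, with parameters $u_j$ of average $u$, is within total variation distance $\sum_j(u_j-u)^2/((n+1)u(1-u))$ of the binomial law with parameters $(n,u)$. So for $y\in\mathcal Y$, the law of $S_1=S_1(y)$ is within distance $\lesssim\eps$ of that of a binomial variable $S$ with parameters $(n,\bar F(y))$.

Both variables have mean $n\bar F$ and variance at most $v=n\bar F(1-\bar F)$. The Cauchy--Schwarz inequality, applied to the difference of the two expectations of $k\mapsto\rho_k(k-n\bar F)$, gives
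\[
|\Cov(\rho_S,S)-\Cov(\rho_{S_1},S_1)|^2\lesssim v\eps.
\]
Also, by \eqref{proj},
\[
\Cov(\rho_{S_1},S_1)^2=\Big(\sum_{j\ge2}\kappa_jF_j(1-F_j)\Big)^2\lesssim v\pi\sum_{j\ge2}\kappa_j^2.
\]
Now \eqref{psi} yields $\psi(\bar F)\lesssim\eps+\pi\sum_j\kappa_j^2$ on $\mathcal Y$. Using \eqref{kappa} on $\mathcal Y$ and $\psi\le M^2$ on its complement, we obtain $\int\psi(\bar F)d\gamma\lesssim\eps$. Finally, by Lemma~\ref{lem:beta} and \eqref{comp},
\[
\mathcal V_N\le2\int_0^1\psi\,dr=\frac2n\sum_{j\ge2}\E\psi(\bar F(Y_{j,1}))\lesssim\int\psi(\bar F)\,d\gamma+\eps\lesssim\eps.
\]

\emph{Step 6: the mean field profile.} For $\mathbf a=\bar{\mathbf a}$ we have $g_1=R_N\circ F$, while $\bar a_1$ is the best response to $G=R\circ F$. Switching to $a^*$ gains $J_{g_1}(a^*)-J_{g_1}(\bar a_1)=\log\E e^Z-\E Z$, where now $Z=(g_1-G)(Y^{\bar a_1}_1)$ has the law of $R_N(U)-R(U)$. By \eqref{cum}, $\Var(R_N(U)-R(U))\lesssim\eps_N$. Adding $\mathcal V_N\lesssim\eps_N$ gives $\mathcal D_N\lesssim\eps_N$.
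\end{proof}

\begin{corollary}\label{cor:rates}
\begin{itemize}
\item[(i)] For each $\alpha\in(0,1]$ there is an $\alpha$-H\"older reward for which $\eps_N$ and $\eps^*_N$ are both of exact order $N^{-(1+\alpha)/2}$. If $R$ has a jump in $(0,1)$, both are of exact order $N^{-1/2}$.
\item[(ii)] If $R$ is not constant on $(0,1)$, then $\liminf N\eps_N^*>0$.
\item[(iii)] The following are equivalent: $\eps_N=O(1/N)$; $\eps_N^*=O(1/N)$; $R$ is locally absolutely continuous on $(0,1)$ and $\mathcal J:=\int_0^1r(1-r)R'(r)^2dr<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose the measure $dR$ gives mass $\theta>0$ to a compact set $E\subset(0,1)$. Let $E_N$ be the $2N^{-1/2}$-neighborhood of $E$, and use the notation of the proof of Lemma~\ref{lem:beta}. For large $N$, the weights $\theta_k$ with $r_k$ within $1/N$ of $E$ add up to at least $\theta$. As $\Var\zeta_k\le1/(4N)$, each such $\zeta_k$ lies in $E_N$ with probability at least $3/4$. So $\int_{E_N}R_N'dr\ge3\theta/4$. By Lemma~\ref{lem:beta} and the Cauchy--Schwarz inequality, there is $c_E>0$ with
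\[
\mathcal V_N\ge\frac{c_E\,\theta^2}{N|E_N|}\qquad\text{for large }N.
\]
Taking for $E$ an interval proves (ii), and also the lower bound in (i) for $\alpha=1$. Taking a single point proves the lower bound for a jump. For $0<\alpha<1$, take the self-similar Cantor set $E\subset[\frac14,\frac34]$ made of two pieces of ratio $2^{-1/\alpha}$, and let $R$ be its Cantor function. Then $R$ is $\alpha$-H\"older and $|E_N|=O(N^{-(1-\alpha)/2})$. The upper bounds in (i) are given by Theorem~\ref{thm:upper}.

For (iii), suppose $\eps^*_N=O(1/N)$. By Theorem~\ref{thm:sharp} and Lemma~\ref{lem:beta}, $(R_N')$ is bounded in $L^2(r(1-r)dr)$. Since $R_N\to R$ at continuity points and $R$ is monotone, $R$ is a primitive on $(0,1)$ of any weak limit point. Thus $\mathcal J<\infty$.

Conversely, let $\mathcal J<\infty$. Given $K=k$, the variable $U$ has the Beta$(k,N+1-k)$ law. This law satisfies the Poincar\'e inequality $\Var f(U)\le(N+1)^{-1}\E[U(1-U)f'(U)^2]$, which expresses the spectral gap of the Jacobi operator \cite[Section 2.7]{BGL}. Hence $\E\Var(R(U)|K)\le\mathcal J/N$. The median $u_k$ of this law lies in $[(k-1)/N,k/N]$, because a binomial law with integer mean has that mean as a median \cite{JS}. So $\E(R(K/N)-R(u_K))^2\le M^2/N$. Also, $R(u_k)$ is a conditional median of $R(U)$, and a median is within one standard deviation of the mean. So $\E(R(u_K)-R(U))^2\le2\mathcal J/N$. Therefore $\mathcal D_N\le(2M^2+4\mathcal J)/N$, and $\eps_N^*\le\eps_N=O(1/N)$.
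\end{proof}

\begin{remark}
For $R(r)=r^p$ with any $p>0$, the error is of exact order $1/N$, whereas the bound of \cite{BZ16} is $N^{-\min(p,1)/2}$. The term $\mathcal V_N$ measures the value of watching one's opponents, which is why no adjustment of a private profile to the number of players can remove it. We make no claim about lower bounds for profiles that use the common noise as a correlating device.
\end{remark}

\end{document}
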